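# A short proof of the Esterov–Gusev classification of lattice polytopes of mixed volume one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esterov and Gusev classified the tuples of lattice polytopes of mixed volume one, that is, the generic sparse polynomial systems with a single solution. We give a one-page proof of their theorem, including its uniqueness statement. The proof uses only textbook properties of mixed volumes and has no induction. The required simplex is read off from the facet formula for the mixed volume, and one volume comparison shows that it is unimodular.

## 1. Introduction

A *lattice polytope* in $\mathbb R^n$ is a polytope with vertices in $\mathbb Z^n$. Let $\operatorname{Vol}$ be $n!$ times the Euclidean volume, and normalize the mixed volume by $\operatorname{MV}(K,\dots,K)=\operatorname{Vol}K$. In a rational subspace $U$ and in $\mathbb R^n/U$ we normalize in the same way, using the induced lattices. The empty tuple has mixed volume $1$.

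A lattice simplex of volume $1$ is called *unimodular*. Its only lattice points are its vertices, so every lattice polytope contained in it is one of its faces.

Write $P_I=\sum_{i\in I}P_i$ for Minkowski sums. A tuple $(P_1,\dots,P_n)$ of lattice polytopes in $\mathbb R^n$ is *essential* (or *irreducible*) if
$$\dim P_I\ge \min(|I|+1,\,n)\qquad\text{for every nonempty } I\subseteq\{1,\dots,n\}.$$

The following are Theorems 1 and 2 of Esterov and Gusev [EG].

**Theorem 1.** *Lattice polytopes $P_1,\dots,P_n\subset\mathbb R^n$ have mixed volume $1$ if and only if*

1. *their mixed volume is not zero, and*
2. *for some $k>0$, up to translations, $k$ of them are faces of one $k$-dimensional unimodular simplex in a $k$-dimensional rational subspace $U$, and the images of the other $n-k$ in $\mathbb R^n/U$ have mixed volume $1$.*

**Theorem 2.** *An essential tuple $(P_1,\dots,P_n)$ has mixed volume $1$ if and only if the $P_i$ can be translated into a common unimodular simplex. These translations are unique up to a simultaneous translation.*

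### Previous proofs

Cattani, Cueto, Dickenstein, Di Rocco and Sturmfels [CCDDS, Proposition 2.7] proved the case of full-dimensional polytopes. Gerrity and Soprunov [GS, Proposition 2.3] give a short proof for $n=2$.

The only proof of the general case that I know of is the original one. It is a fourfold nested induction, on the dimension, the number of distinct polytopes, a transversality index and a multiplicity vector. It uses the Aleksandrov–Fenchel inequality, the theory of mixed fiber bodies, and a case analysis that glues small simplices into larger ones. Uniqueness takes a separate induction. Later papers, such as [E], [ABS21] and [L26], quote the theorem from [EG].

### What is new

The proof in Section 3 is new. Its main step, Lemma 3, constructs a simplex $\Delta$ of volume *at most* $1$ such that every polytope $K$ has a translate in
$$\operatorname{MV}(P_1,\dots,P_{n-1},K)\cdot\Delta .$$
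The simplex $\Delta$ is defined by inequalities, and we do not require it to be a lattice simplex. When the mixed volume is $1$, every $P_i$ fits into $\Delta$. Monotonicity then forces $\Delta$ to be unimodular. The same lemma gives uniqueness. This removes the inductions, the case analysis and the mixed fiber bodies, and it adds no new tool.

Two ingredients have predecessors. The one-line use of the Aleksandrov–Fenchel inequality is the same as in [EG, Lemma 3], and we repeat its proof. The facet formula is used in [EG, Lemma 2] to put one more polytope into a unimodular simplex that is already known to contain the others. Here that formula produces the simplex. For a related study of one-dimensional tropical fans with intersection number one, see [L25]. No result of these papers is assumed.

Section 4 contains two complements that the proof does not need. The first shows that the Aleksandrov–Fenchel inequality can be avoided. The second applies Lemma 3 to tuples of arbitrary mixed volume.

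## 2. Standard facts

We use the following classical facts; see [S]. Let $h_K(u)=\max_{x\in K}u(x)$ be the support function of a polytope $K$.

**(A) Basic properties** [S, §5.1]. The mixed volume is symmetric. In each argument it is Minkowski linear, translation invariant and monotone under inclusion. On lattice polytopes it is a nonnegative integer.

**(B) Positivity** [S, Theorem 5.1.8]. We have $\operatorname{MV}(K_1,\dots,K_n)>0$ if and only if $\dim K_I\ge|I|$ for every nonempty $I$.

**(C) Facet formula** [S, §5.1]. Let $n\ge2$ and let $P_1,\dots,P_{n-1}$ be lattice polytopes. For every polytope $K$,
$$\operatorname{MV}(P_1,\dots,P_{n-1},K)=\sum_u w(u)\,h_K(u).$$
Here $u$ runs over the primitive integer linear forms. The weight $w(u)$ is the mixed volume of the faces of $P_1,\dots,P_{n-1}$ on which $u$ is maximal, translated into $\ker u$. We use only that the weights are nonnegative integers, independent of $K$, and that finitely many are nonzero.

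**(D) Aleksandrov–Fenchel inequality** [S, Theorem 7.3.1]. For $\mathcal C=(K_3,\dots,K_n)$,
$$\operatorname{MV}(K,L,\mathcal C)^2\ge \operatorname{MV}(K,K,\mathcal C)\operatorname{MV}(L,L,\mathcal C).$$

**(E) Product formula** [S, Theorem 5.3.1]. If $P_1,\dots,P_k$ lie in a $k$-dimensional rational subspace $U$, and $\pi:\mathbb R^n\to\mathbb R^n/U$ is the projection, then
$$\operatorname{MV}(P_1,\dots,P_n)=\operatorname{MV}(P_1,\dots,P_k)\cdot\operatorname{MV}(\pi P_{k+1},\dots,\pi P_n).$$

In [S], facts (C) and (E) are stated with Euclidean normalizations. The lattice forms follow because $\mathbb Z^n\cap\ker u$ has covolume $\|u\|$, and because the covolumes of $\mathbb Z^n\cap U$ and $\pi(\mathbb Z^n)$ have product $1$.

## 3. The proof

**Lemma 3.** *Let $(P_1,\dots,P_n)$ be essential, $n\ge 2$, and put $F(K)=\operatorname{MV}(P_1,\dots,P_{n-1},K)$. There are linearly independent integer linear forms $u_1,\dots,u_n$ such that the simplex*
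$$\Delta=\{x:\ u_1(x)\le0,\ \dots,\ u_n(x)\le 0,\ \ u_1(x)+\dots+u_n(x)\ge-1\}$$
*satisfies*
$$K+t\subseteq F(K)\,\Delta$$
*for every polytope $K$. Here $t$ is the vector defined by $u_k(t)=-h_K(u_k)$ for $k=1,\dots,n$.*

*Proof.* Write $F(K)=\sum_u w(u)h_K(u)$ as in (C). For every vector $v\neq0$, essentiality and (B) give $F([0,v])>0$. So the forms $u$ with $w(u)\ge1$ do not all vanish on $v$. They therefore span the dual space, and we choose linearly independent $u_1,\dots,u_n$ among them.

Replacing $K$ by $K+t$, we may assume that $h_K(u_k)=0$ for all $k$. Let $x\in K$. Then $u_k(x)\le0$ for all $k$. The polytope $K-x$ contains the origin, so its support function is nonnegative. Hence
$$F(K)=F(K-x)=\sum_u w(u)\,h_{K-x}(u)\ \ge\ \sum_{k=1}^n h_{K-x}(u_k)=-\sum_{k=1}^n u_k(x).$$
Thus $x\in F(K)\Delta$. ∎

The linear map $-(u_1,\dots,u_n)$ sends $\Delta$ onto the standard simplex, and its determinant is a nonzero integer. Therefore
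$$\operatorname{Vol}\Delta=\frac1{|\det(u_1,\dots,u_n)|}\le1. \tag{1}$$

### Proof of Theorem 2

The case $n=1$ is trivial, so let $n\ge2$. If the $P_i$ have translates in a unimodular simplex, then their mixed volume is at most $1$ by monotonicity. It is a positive integer by (B), so it equals $1$.

Conversely, assume that $\operatorname{MV}(P_1,\dots,P_n)=1$. Take $F$ and $\Delta$ from Lemma 3.

*Step 1: $F(P_i)=1$ for all $i$.* For $i\ne j$, let $a_{ji}$ be the mixed volume of the tuple in which $P_j$ is replaced by a second copy of $P_i$. Any $k\ge2$ members of the new tuple include at least $k-1$ members of the old one with distinct indices. By essentiality their sum has dimension at least $k$. Also, no member is a point. So $a_{ji}$ is a positive integer by (B).

For $i<n$, inequality (D) says that $a_{ni}a_{in}\le1$. Hence $F(P_i)=a_{ni}=1$. For $i=n$ the claim is our assumption.

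*Step 2: existence.* By Step 1 and Lemma 3, $P_i+t_i\subseteq\Delta$ for all $i$, where $u_k(t_i)=-h_{P_i}(u_k)\in\mathbb Z$. Monotonicity and (1) give
$$1=\operatorname{MV}(P_1,\dots,P_n)\le\operatorname{Vol}\Delta=\frac1{|\det(u_1,\dots,u_n)|}.$$
So the determinant is $\pm1$. Thus $\Delta$ is a unimodular simplex and the $t_i$ are lattice vectors.

*Step 3: uniqueness.* Suppose that a unimodular simplex $\Delta'$ contains $P_i+t_i'$ for all $i$. It is $n$-dimensional because $P_1+\dots+P_n$ is. By monotonicity, $F(\Delta')\le\operatorname{Vol}\Delta'=1$. By Lemma 3, a translate of $\Delta'$ lies in $\Delta$, and it equals $\Delta$ because the volumes agree. After a simultaneous translation we may therefore assume that $\Delta'=\Delta$.

The polytope $P_i+t_i$ is a face of $\Delta$ with at least two vertices, so it meets every facet of $\Delta$. Its translate by $v=t_i'-t_i$ also lies in $\Delta$. Hence each of the outer facet normals $u_1,\dots,u_n,-(u_1+\dots+u_n)$ is nonpositive on $v$. This forces $v=0$. ∎

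### Proof of Theorem 1

Suppose that conditions 1 and 2 hold. In (E), the first factor is at most $1$ by monotonicity, and the second is $1$. The product is a positive integer, so it is $1$.

Conversely, let the mixed volume be $1$. By (B), $\dim P_I\ge|I|$ for all nonempty $I$, with equality for $I=\{1,\dots,n\}$. Choose an inclusion-minimal nonempty $I$ for which equality holds, and put $k=|I|$.

Translate each $P_i$, $i\in I$, so that it has a vertex at the origin. These $k$ polytopes span a $k$-dimensional rational subspace $U$. By minimality of $I$, they form an essential tuple in $U$. Both factors in (E) are nonnegative integers, so both equal $1$. By Theorem 2, the $P_i$ with $i\in I$ are, up to translations, faces of one unimodular simplex in $U$. ∎

## 4. Two complements

Throughout this section $n\ge2$.

### 4.1. The Aleksandrov–Fenchel inequality can be avoided

Inequality (D) is the only deep fact in Section 2. We used it once, to deduce $a_{ni}\le 1$ from $a_{in}\ge1$. The same deduction follows from the next proposition with $P=P_i$ and $Q=P_n$, which we prove directly in the language of polynomial systems.

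Let $\mathcal L(X)$ be the space of complex Laurent polynomials with exponents in a lattice polytope $X$, and let $T=(\mathbb C^*)^n$. Call a solution of a square system *simple* if the Jacobian determinant is nonzero there. We use Bernstein's theorem [B]: a generic system in $\mathcal L(X_1)\times\dots\times\mathcal L(X_n)$ has exactly $\operatorname{MV}(X_1,\dots,X_n)$ solutions in $T$, all simple, and no system in this space has more simple solutions.

**Proposition 4.** *Let $P,Q,R_3,\dots,R_n$ be lattice polytopes, and write $[X,Y]=\operatorname{MV}(X,Y,R_3,\dots,R_n)$. If $[P,P]\ge2$ and $[Q,Q]\ge1$, then $[P,Q]\ge2$.*

*Proof.* Below, $r$ and $r^0$ denote elements of $\mathcal L(R_3)\times\dots\times\mathcal L(R_n)$. Since $[Q,Q]\ge1$, some system $(g,g',r^0)$ with $g,g'\in\mathcal L(Q)$ has a simple solution. After rescaling the variables, this solution is $\mathbf 1=(1,\dots,1)$. For $z\in T$, put $g_z(t)=g(t/z)$ and $g'_z(t)=g'(t/z)$. These polynomials lie in $\mathcal L(Q)$ and vanish at $z$.

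Let $S$ be the vector space of systems $(f,f',r)$ with $f,f'\in\mathcal L(P)$. Let $Z\subset S\times T$ be the set of pairs formed by a system and one of its solutions $z$. Then $Z$ is a vector bundle over $T$ of rank $\dim S-n$, so it is irreducible of dimension $\dim S$.

The Jacobian determinant of $(g_z,g_z',r)$ at $z$ is a regular function on $Z$. It is nonzero at $((0,0,r^0),\mathbf 1)$, so its zero set has dimension less than $\dim S$. It is therefore nonzero at every solution of a generic system in $S$.

Fix a generic system $(f,f',r)$. Since $[P,P]\ge2$, it has two simple solutions $x\ne y$. For $z\in\{x,y\}$, the space $E_z=\ker dr(z)$ is a plane. Each of the pairs $(df,df')$ and $(dg_z,dg'_z)$, taken at $z$, restricts to a basis of $E_z^*$.

Let $W\subseteq\mathcal L(Q)$ be the subspace of polynomials that vanish at both $x$ and $y$. Some nontrivial linear combination of $g_x$ and $g_x'$ vanishes at $y$. So the linear map $W\to E_x^*$ given by $q\mapsto dq(x)|_{E_x}$ is not zero. The same holds at $y$. Since $W$ is not a union of two proper subspaces, some $q\in W$ has nonzero differential on both $E_x$ and $E_y$.

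On each of these two planes, $d(f+\lambda f')$ is proportional to $dq$ for at most one $\lambda\in\mathbb C$. For any other $\lambda$, both $x$ and $y$ are simple solutions of the system $(f+\lambda f',q,r)$. Hence $[P,Q]\ge2$. ∎

### 4.2. Arbitrary mixed volume

Esterov [E, Theorem 1.11] showed that, up to lattice equivalence, there are finitely many essential tuples in $\mathbb R^n$ of a given mixed volume $m$. He asked for better bounds on $\operatorname{Vol}(P_1+\dots+P_n)$. Averkov, Borger and Soprunov [ABS20] proved a bound of order $m^n$ when all $P_i$ are full-dimensional. In [ABS21] they conjectured the exact bound $(m+n-1)^n$ for all essential tuples. This value is attained by $(m\Delta_0,\Delta_0,\dots,\Delta_0)$, where $\Delta_0$ is a unimodular simplex.

Lemma 3 gives the conjectured bound for all essential tuples up to a factor that depends only on $n$. For tuples that are not full-dimensional, this appears to be new.

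**Theorem 5.** *If $(P_1,\dots,P_n)$ is essential and has mixed volume $m$, then*
$$\operatorname{Vol}(P_1+\dots+P_n)\le (2n-1)^n\,m^n .$$

*Proof.* Define $a_{ji}$ as in Step 1, and put $a_{jj}=m$. As shown there, essentiality makes all these numbers positive. We claim that
$$a_{ji}\,a_{ik}\le 2m\,a_{jk}\qquad\text{whenever } i\ne j \text{ and } i\ne k. \tag{2}$$
This is a case of a known inequality, which is also the main tool of [ABS20]. We include its proof.

For $j=k$, (2) follows at once from (D). For distinct $i,j,k$, let $[X,Y]$ be the mixed volume of the tuple in which $P_i,P_j$ are replaced by $X,Y$. Put $L=a_{jk}P_j+mP_k$. Then
$$[P_i,P_i]=a_{ji},\qquad [P_i,L]=2m\,a_{jk},\qquad [L,L]\ge 2m\,a_{jk}\,a_{ik},$$
and (D) gives (2).

Write $j\prec i$ if $a_{ji}>2m$. This relation is irreflexive, and it is transitive by (2). So it has a maximal element, which we may take to be $n$ after renumbering. Then $F(P_i)=a_{ni}\le2m$ for $i<n$, and $F(P_n)=m$. By Lemma 3, a translate of $P_1+\dots+P_n$ lies in $(2n-1)m\,\Delta$. The bound now follows from (1). ∎
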